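\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\Sch{\mathscr{S}}
\def\LL{\mathfrak{L}}
\def\DD{\mathfrak{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Landau levels near a Dirac type crossing]{A short proof of the Landau structure of the spectrum near a Dirac type crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 81Q10, 81Q15. Secondary: 35B27}

\begin{abstract}
Cornean, Helffer and Purice proved that a weak, almost constant magnetic field splits the spectrum of a $2d$ periodic Schr\"odinger operator, near a conical crossing, into islands located at the Landau levels of a Dirac operator. We give an elementary proof, in which the same explicit quasi-modes serve both to produce spectrum and to exclude it. For the field $\epsilon B^\circ+\epsilon\kappa B(x)$ the error improves from $\sqrt{\kappa\epsilon}+\epsilon$ to $\kappa\sqrt\epsilon+\epsilon$.
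\end{abstract}

\maketitle

\section{Introduction.}

This paper gives a new proof of the main theorem of \cite{CHP}. That theorem concerns a two-dimensional crystal in which two Bloch bands touch conically. It says that a magnetic field of strength $\epsilon$ opens gaps of order $\sqrt\epsilon$ around the energy of the crossing, as it does for a massless Dirac particle.

\subsection{On effective Hamiltonians and quasi-modes.}

The proof in \cite{CHP} continues the work \cite{CHP-1,CHP-2} on the bottom of the spectrum and goes through an effective Hamiltonian. It builds global smooth frames over the Brillouin torus and the associated magnetic quasi-Wannier functions. It then performs a Feshbach--Schur reduction in the magnetic pseudodifferential calculus, and applies the multi-well analysis of Helffer and Sj\"ostrand \cite{HS1,HS2}. The non-constant part of the field is treated by the stability theorem of \cite{CP}. This approach has since been developed in \cite{CHP-4,CHP-5}, where it also gives information on the dynamics.

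One half of the theorem, the presence of spectrum near each Landau level, needs only a quasi-mode. The one we use is the classical two-scale ansatz with a first corrector \cite{LK,BLP}. See \cite{FW} for wave packets at a Dirac point, and the recent work of Meng \cite{Me} for quasi-modes attached to Landau--Dirac levels. The difficult half is the absence of any other spectrum. For a one-dimensional dislocation, where the effective operator has finitely many eigenvalues in its gap, a statement of this kind is proved in \cite{DFW}. In a magnetic field the levels are infinitely degenerate and the vector potential is unbounded.

Our observation is that the quasi-modes settle this half too. An approximate eigenfunction, viewed from a well chosen lattice point, has a scalar product of order one with a member of a \emph{fixed finite} family of quasi-modes. The symmetry of the Hamiltonian then forces the two energies to be close. No effective Hamiltonian has to be constructed, and no result of the papers above is used.

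Three further ideas are borrowed. Testing an equation against a corrected ansatz is Tartar's method of oscillating test functions; see \cite{AP} for its use with Bloch waves. Choosing the centre of a cut-off by averaging over translates is a device of Avron, van Mouche and Simon \cite{AMS}, and a related localization with local changes of gauge appears in \cite{CP}. Finally, the Landau levels of a tilted cone are known in physics \cite{GFMP,MHT}, and our computation of them is an algebraic version of the Lorentz boost of \cite{LSB}.

\subsection{The framework.}

\subsubsection{The periodic Hamiltonian.}
Let $\Gamma\subset\R^2$ be a lattice, $\Gamma_*=\{\theta:\ \theta\cdot\Gamma\subset2\pi\mathbb{Z}\}$ its dual, and $\T=\R^2/\Gamma$. We identify functions on $\T$ with periodic functions, and we give $\T$ the Lebesgue measure normalized to total mass one. Given smooth periodic potentials $V^\Gamma:\R^2\to\R$ and $A^\Gamma:\R^2\to\R^2$, we put
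\[
P:=-i\nabla-A^\Gamma,\qquad H_\Gamma:=P^2+V^\Gamma,\qquad \check H(\theta):=(P+\theta)^2+V^\Gamma\quad(\theta\in\R^2).
\]
The fibre operator $\check H(\theta)$ is self-adjoint in $L^2(\T)$ and has compact resolvent. Its eigenvalues $\lambda_0(\theta)\le\lambda_1(\theta)\le\dots$, repeated according to multiplicity, are continuous and $\Gamma_*$-periodic in $\theta$.

\subsubsection{The magnetic field.}
Fix a constant $B^\circ>0$ and a smooth real function $B$, bounded together with its derivatives. For $\epsilon\in(0,1]$ and $\kappa\in[0,1]$ let $a$ be a smooth real vector potential with
\[
\partial_1a_2-\partial_2a_1=\epsilon B^\circ+\epsilon\kappa B(x).
\]
We study the operator
\[
H^{\epsilon,\kappa}_\Gamma:=(P-a)^2+V^\Gamma\quad\text{in }L^2(\R^2).
\]
It is essentially self-adjoint on $C_0^\infty(\R^2)$ \cite[Section X.4]{RS}, and its spectrum does not depend on the choice of $a$.

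\subsection{Statement of the main result.}

We assume that the energy $0$ is reached at a single quasi-momentum, where two bands form a cone.

\begin{hypothesis}\label{H-1}
There are $k_0\ge0$ and $\theta_0\in\R^2$ such that $\lambda_k(\theta)=0$ if and only if $k\in\{k_0,k_0+1\}$ and $\theta\in\theta_0+\Gamma_*$.
\end{hypothesis}

We write $\lambda_-:=\lambda_{k_0}$ and $\lambda_+:=\lambda_{k_0+1}$.

\begin{hypothesis}\label{H-2}
The product $\lambda_-\lambda_+$ has a non-degenerate maximum at $\theta_0$: for some $c>0$ and all $\theta$ near $\theta_0$ we have $\lambda_-(\theta)\lambda_+(\theta)\le-c\,|\theta-\theta_0|^2$.
\end{hypothesis}

Let $\phi_1,\phi_2\in C^\infty(\T)$ be an orthonormal basis of $\ker\check H(\theta_0)$. Define two Hermitian $2\times2$ matrices $M_1,M_2$ and an operator $\LL$ in $L^2(\R;\C^2)$ by
\begin{equation}\label{D-L}
(M_j)_{kl}:=2\big\langle\phi_k,(P+\theta_0)_j\,\phi_l\big\rangle_{L^2(\T)},\qquad \LL:=M_1\,t+M_2\,D_t,\qquad D_t:=-i\partial_t .
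\end{equation}
The domain of $\LL$ is $\mathscr{B}^1:=\{g\in L^2:\ tg,\,g'\in L^2\}$. We denote the Hausdorff distance by $d_{\mathtt H}$.

\begin{theorem}\label{T-Main}
Assume Hypotheses \ref{H-1} and \ref{H-2}. Then $\LL$ is self-adjoint with compact resolvent, all its eigenvalues are simple, and for some $\omega>0$
\[
\sigma(\LL)=\{\pm\omega\sqrt n:\ n=0,1,2,\dots\}.
\]
For every $L>0$ outside $\sqrt{B^\circ}\sigma(\LL)$ there are $\epsilon_L,\kappa_L,C_L>0$ such that, for $0<\epsilon\le\epsilon_L$ and $0\le\kappa\le\kappa_L$,
\[
d_{\mathtt H}\Big(\sigma\big(H^{\epsilon,\kappa}_\Gamma\big)\cap(-L\sqrt\epsilon,L\sqrt\epsilon)\,,\ \sqrt{\epsilon B^\circ}\,\sigma(\LL)\cap(-L\sqrt\epsilon,L\sqrt\epsilon)\Big)\le C_L\,(\kappa\sqrt\epsilon+\epsilon).
\]
\end{theorem}

\begin{remark}
Since $\kappa\le\sqrt\kappa$, this contains Theorem 1.5 of \cite{CHP}, where the error is $C_L(\sqrt{\kappa\epsilon}+\epsilon)$. The operator $\LL$ is the one used there, namely the quantized linear part of the two-band matrix at $\theta_0$ (see \eqref{F-matrix}). The term $\kappa\sqrt\epsilon$ cannot be improved in general, because for $B\equiv1$ the non-zero levels move by this order. At the bottom of the spectrum and for slowly varying fields, a linear dependence on $\kappa$ was obtained in \cite{CHP-1}.
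\end{remark}

\begin{remark}\label{R-hyp}
Hypothesis \ref{H-2} is Hypothesis 1.4 of \cite{CHP}, and Hypothesis \ref{H-1} is the part of Hypothesis 1.3 of \cite{CHP} that we need. The requirement that $0$ be a Bloch eigenvalue \emph{only} at $\theta_0$ is not displayed there, but it is treated as part of the hypotheses (see Subsection 4.4 of that paper). Appendix \ref{A-nec} shows that the conclusion is false whenever this requirement fails, so nothing is lost by making it explicit.
\end{remark}

\subsection{Conventions and standard facts.}

\subsubsection{Notations.}
Conjugation by $e^{i\theta_0\cdot x}$ replaces $A^\Gamma$ by $A^\Gamma-\theta_0$, so we assume from now on that $\theta_0=0$. Then $H_\Gamma\phi_1=H_\Gamma\phi_2=0$. We write
\[
\eta:=\sqrt\epsilon,\qquad H:=H_\Gamma^{\epsilon,\kappa},\qquad \Lambda:=\sqrt{B^\circ}\sigma(\LL),\qquad \rho(x):=1+|\eta x|^2 .
\]
Unlabelled norms are $L^2$ norms, scalar products are antilinear in the first factor, and $\Sch$ is the Schwartz space. Constants never depend on $\eta$ or $\kappa$. They depend on $B$ only through $\|B\|_\infty+\|\nabla B\|_\infty$.

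If $Y$ is $-i\nabla$ minus a real vector field and $b$ is another real vector field, then
\begin{equation}\label{F-square}
(Y+b)^2=Y^2+2\,b\cdot Y-i\dv b+|b|^2 .
\end{equation}

\subsubsection{The gauge.}\label{SSS-gauge}
We choose $a=\eta^2(A^\circ+\kappa A)$, with
\[
A^\circ(x):=(-B^\circ x_2,0),\qquad A(x):=(-x_2,x_1)\int_0^1sB(sx)\,ds .
\]
Then $\dv A^\circ=0$ and
\begin{equation}\label{F-A}
|A^\circ(x)|+|A(x)|+|\dv A(x)|\le C|x| .
\end{equation}
Let $\gamma\in\Gamma$, and let $a^\gamma$ be built in the same way from $B(\cdot+\gamma)$. The potentials $a(\cdot+\gamma)$ and $a^\gamma$ have the same curl, so $a(\cdot+\gamma)-a^\gamma=\nabla\varphi$ with $\varphi$ smooth and real. The unitary map $u\mapsto e^{-i\varphi}u(\cdot+\gamma)$ carries $P-a$ to $P-a^\gamma$ and commutes with $V^\Gamma$. Thus \emph{any lattice point can be moved to the origin by translating $B$}. This changes neither $\sigma(H)$ nor our constants.

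\subsubsection{The Bloch--Floquet transform.}
Let $|\mathcal E|$ be the area of a cell of $\Gamma$, and let $\mathcal B$ be a closed fundamental parallelogram of $\Gamma_*$ centred at $0$. For $v\in C_0^\infty(\R^2)$ define $\check v(\theta)\in C^\infty(\T)$ by
\[
\check v(\theta)(x):=\frac{|\mathcal E|}{2\pi}\sum_{\gamma\in\Gamma}e^{-i\theta\cdot(x+\gamma)}v(x+\gamma).
\]
The transform of $H_\Gamma v$ is $\check H(\theta)\check v(\theta)$. Parseval's identity for Fourier series and unfolding of the sum give, for $\phi\in C^\infty(\T)$,
\begin{equation}\label{F-Bloch}
\int_{\mathcal B}\|\check v(\theta)\|^2\,d\theta=\|v\|^2,\qquad
\langle\phi,\check v(\theta)\rangle=\frac1{2\pi}\int_{\R^2}e^{-i\theta\cdot x}\,\overline{\phi(x)}\,v(x)\,dx .
\end{equation}

\subsection{The main steps of the proof.}

\begin{description}
\item[Step 1] We compute $\sigma(\LL)$ and show that the Schwartz eigenfunctions of the magnetic Dirac operator span a dense subspace of $\Sch$ (Section \ref{S-Dirac}).
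\item[Step 2] To such an eigenfunction, with eigenvalue $\mu$, we attach a quasi-mode of $H$ with energy $\eta\mu$ and error $\mathcal O(\eta(\eta+\kappa))$ in a weighted norm (Section \ref{S-qm}).
\item[Step 3] Given $E\in\sigma(H)$ of size $\mathcal O(\eta)$, we cut off an approximate eigenfunction at the magnetic length $\eta^{-1}$. The result has energy $\mathcal O(\eta)$ for the \emph{periodic} operator, so its Bloch transform concentrates at the tip of the cone. This yields an overlap with one of finitely many quasi-modes (Section \ref{S-test}).
\item[Step 4] We pair the two functions and compare their energies (Section \ref{S-final}).
\end{description}

\section{The Dirac operator associated with the crossing.}\label{S-Dirac}

\subsection{Consequences of the hypotheses.}

Put $M(\theta):=\theta_1M_1+\theta_2M_2$, and let $Q$ be the orthogonal projection of $L^2(\T)$ onto $\{\phi_1,\phi_2\}^\perp$.

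\begin{lemma}\label{L-cone}
We have $\det M(\theta)<0$ for $\theta\in\R^2\setminus\{0\}$. Moreover, there is $C_0>0$ such that
\begin{equation}\label{F-coerc}
|\theta|\,\|w\|+\|Qw\|\le C_0\|\check H(\theta)w\|,\qquad\forall\theta\in\mathcal B,\ \forall w\in C^\infty(\T).
\end{equation}
\end{lemma}

\begin{proof}
For small $\theta$ the pair $\lambda_\pm(\theta)$ is isolated from the other eigenvalues, so its Riesz projection is smooth in $\theta$ \cite[VII.1.3]{Ka}. Apply this projection to $\phi_1,\phi_2$ and orthonormalize, obtaining a smooth basis $\phi_1(\theta),\phi_2(\theta)$ of its range. Since $\check H(\theta)=\check H(0)+2\theta\cdot P+|\theta|^2$ and $\check H(0)\phi_l=0$, we have
\begin{equation}\label{F-matrix}
\big(\langle\phi_k(\theta),\check H(\theta)\phi_l(\theta)\rangle\big)_{kl}=M(\theta)+\mathcal O(|\theta|^2).
\end{equation}
Hence $|\lambda_\pm(\theta)|\le C|\theta|$ and $\lambda_-(\theta)\lambda_+(\theta)=\det M(\theta)+\mathcal O(|\theta|^3)$. Hypothesis \ref{H-2} now gives the first claim, and also $|\lambda_\pm(\theta)|\ge c|\theta|$ near $0$.

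By Hypothesis \ref{H-1}, the continuous function $\dist(0,\sigma(\check H(\theta)))$ is positive on $\mathcal B\setminus\{0\}$. It is therefore at least $c|\theta|$ on all of $\mathcal B$, which bounds the first term in \eqref{F-coerc}. For the second term, use
\[
\check H(0)=\check H(\theta)-2\theta\cdot(P+\theta)+|\theta|^2,\qquad \|(P+\theta)w\|^2=\langle w,(\check H(\theta)-V^\Gamma)w\rangle .
\]
They give $\|Qw\|\le C\|\check H(0)w\|\le C'\big(\|\check H(\theta)w\|+|\theta|\,\|w\|\big)\le C''\|\check H(\theta)w\|$.
\end{proof}

\subsection{The one-dimensional operator.}

\begin{proposition}\label{P-L}
The operator $\LL$ has the properties stated in Theorem \ref{T-Main}, and its eigenfunctions belong to $\Sch(\R;\C^2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L-cone}, $M_1$ is invertible and the real quadratic polynomial $\det(M_2-zM_1)$ has no real root. Let $z,\bar z$ be its roots, with $\operatorname{Im}z>0$. Choose a basis $y_1,y_2$ of $\C^2$ with $M_2y_1=zM_1y_1$ and $M_2y_2=\bar zM_1y_2$. The numbers $\langle y_k,M_jy_k\rangle$ are real and $z$ is not, so they all vanish. As $M_1$ is invertible, $m:=\langle y_2,M_1y_1\rangle$ is non-zero, and we rescale $y_1$ so that $m=(2\operatorname{Im}z)^{-1/2}$. If $S$ is the matrix with columns $y_1,y_2$, then
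\[
S^*\LL S=\begin{pmatrix}0&\mathfrak a^*\\ \mathfrak a&0\end{pmatrix},\quad \mathfrak a:=m\,(t+zD_t),\qquad\quad
S^*S=:\begin{pmatrix}p&\bar r\\ r&q\end{pmatrix},\quad p,q>0 .
\]

For every $\zeta\in\C$, the operator $\mathfrak a-\zeta$ is unitarily equivalent to a unimodular multiple of the annihilation operator $2^{-1/2}(t+\partial_t)$. Indeed, $\mathfrak a-\zeta=mz(D_t+\ell(t))$ with $\ell(t)=t/z-\zeta/(mz)$. Conjugation by a quadratic phase removes $\operatorname{Re}\ell$. Since $\operatorname{Im}\ell$ has slope $-\operatorname{Im}z/|z|^2<0$, a translation and a dilation complete the reduction. These maps preserve $\mathscr B^1$ and $\Sch$.

In particular $\mathfrak a$ and $\mathfrak a^*$, with domain $\mathscr B^1$, are adjoint to each other. So $S^*\LL S$ is self-adjoint on $\mathscr B^1$, and hence so is $\LL$. Its resolvent is compact because $\mathscr B^1$ embeds compactly in $L^2$.

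For $\lambda\in\R$ put $\mathfrak b:=\mathfrak a-\lambda r$. After multiplication by $S^*$, the equation $\LL Sg=\lambda Sg$ reads
\[
\mathfrak b^*g_2=\lambda p\,g_1,\qquad \mathfrak b\,g_1=\lambda q\,g_2 .
\]
By the equivalence above, $\mathfrak b^*$ is injective, and $\mathfrak b^*\mathfrak b$ has the simple eigenvalues $0,1,2,\dots$ with Schwartz eigenfunctions. For $\lambda=0$ the system says that $g_2=0$ and $g_1\in\ker\mathfrak b$. For $\lambda\ne0$ it says that $g_2=(\lambda q)^{-1}\mathfrak bg_1$ and $\mathfrak b^*\mathfrak b\,g_1=\lambda^2pq\,g_1$. The proposition follows with $\omega=(pq)^{-1/2}$.
\end{proof}

\subsection{The Landau functions.}

We denote the slow variable by $X=\eta x$. On $\Sch(\R^2;\C^2)$ consider
\[
\Pi:=-i\nabla_X-A^\circ(X),\qquad \DD:=M_1\Pi_1+M_2\Pi_2 .
\]

\begin{definition}
A \emph{Landau function} of level $\mu\in\Lambda$ is a non-zero $f\in\Sch(\R^2;\C^2)$ with $\DD f=\mu f$.
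\end{definition}

\begin{proposition}\label{P-dense}
There are Landau functions of every level $\mu\in\Lambda$. The finite sums of Landau functions are dense in $\Sch(\R^2;\C^2)$.
\end{proposition}

\begin{proof}
Take the Fourier transform in $X_1$, with dual variable $s$, and replace $X_2$ by $t=(s+B^\circ X_2)/\sqrt{B^\circ}$. This automorphism of $\Sch(\R^2;\C^2)$ turns $\Pi_1,\Pi_2$ into $\sqrt{B^\circ}\,t$, $\sqrt{B^\circ}D_t$, and so turns $\DD$ into $\sqrt{B^\circ}\LL$ acting in $t$. Thus $h(s)g(t)$ corresponds to a Landau function whenever $0\ne h\in\Sch(\R)$ and $g$ is an eigenfunction of $\LL$. Sums of products of Schwartz functions of $s$ and of $t$ are dense in $\Sch(\R^2;\C^2)$. It therefore suffices to show that the eigenfunction expansion of any $g\in\Sch(\R;\C^2)$ converges in $\Sch$.

Put $|g|_k:=\sum_{i+j\le k}\|t^iD_t^jg\|$. The closed graph theorem gives $|g|_1\le C(\|\LL g\|+\|g\|)$. We apply this to $t^iD_t^jg$ and use that $[\LL,t]$ and $[\LL,D_t]$ are constant matrices. This gives $|g|_{k+1}\le C_k(|\LL g|_k+|g|_k)$, and by induction
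\[
|g|_k\le C_k'\sum_{l\le k}\|\LL^lg\|,\qquad\forall g\in\Sch(\R;\C^2).
\]
The partial sums $g_N$ of the expansion lie in $\Sch$, and $\LL^l(g-g_N)\to0$ in $L^2$ for each $l$ by the spectral theorem. Hence $|g-g_N|_k\to0$ for each $k$.
\end{proof}

\section{The quasi-modes.}\label{S-qm}

Let $\Phi$ be the row vector $(\phi_1,\phi_2)$. By \eqref{D-L}, both entries of $\Phi M_j-2P_j\Phi$ are orthogonal to $\ker\check H(0)$. The Fredholm alternative and elliptic regularity give smooth periodic row vectors $\Psi_1,\Psi_2$ with
\begin{equation}\label{F-corr}
H_\Gamma\Psi_j=\Phi M_j-2P_j\Phi .
\end{equation}
For $f\in\Sch(\R^2;\C^2)$ let $f_\eta(x):=\eta f(\eta x)$, so that $\|f_\eta\|=\|f\|$. We define two scalar Schwartz functions and a norm:
\[
Jf:=\Phi f_\eta,\qquad Tf:=Jf+\eta\sum_{j=1,2}\Psi_j\,(\Pi_jf)_\eta,\qquad \|f\|_*:=\|(1+|X|^2)f\| .
\]
For every bounded row vector $w$ we have $\|\rho\,wf_\eta\|\le\|w\|_\infty\|f\|_*$. In particular,
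\begin{equation}\label{F-JT}
\|\rho\,Jf\|\le\|\Phi\|_\infty\|f\|_*,\qquad\|\rho\,(Tf-Jf)\|\le C_f\,\eta .
\end{equation}

\begin{proposition}\label{P-qm}
Let $f$ be a Landau function of level $\mu$. Then $\|Tf\|\to\|f\|$ as $\eta\to0$, and
\begin{equation}\label{F-qm}
\|\rho\,(H-\eta\mu)Tf\|\le C_f\,\eta(\eta+\kappa),\qquad\forall\eta\in(0,1],\ \forall\kappa\in[0,1].
\end{equation}
\end{proposition}

\begin{proof}
We have $\|Jf\|^2=\sum_{k,l}\int(\overline{\phi_k}\phi_l)(X/\eta)\,\overline{f_k(X)}f_l(X)\,dX$. The function $\overline{\phi_k}\phi_l$ has an absolutely convergent Fourier series with constant term $\delta_{kl}$. So $\|Jf\|\to\|f\|$ by the Riemann--Lebesgue lemma, and \eqref{F-JT} gives the first claim.

Put $Y:=P-\eta^2A^\circ$, so that $H_\Gamma^{\epsilon,0}=Y^2+V^\Gamma$. Let $w$ be a smooth periodic row vector and $g\in\Sch(\R^2;\C^2)$. Since $A^\circ$ is linear, the Leibniz rule gives
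\begin{equation}\label{F-Leib}
Y_j(wg_\eta)=(P_jw)\,g_\eta+\eta\,w\,(\Pi_jg)_\eta ,
\end{equation}
and therefore
\[
H_\Gamma^{\epsilon,0}(wg_\eta)=(H_\Gamma w)\,g_\eta+2\eta\sum_j(P_jw)(\Pi_jg)_\eta+\eta^2\,w\,(\Pi^2g)_\eta .
\]
We apply this to each term of $Tf$. Using $H_\Gamma\Phi=0$ and \eqref{F-corr} we find
\begin{equation}\label{F-exact}
H_\Gamma^{\epsilon,0}Tf=\eta\,J\DD f+\eta^2\Big(\Phi(\Pi^2f)_\eta+2\sum_{j,k}(P_k\Psi_j)(\Pi_k\Pi_jf)_\eta+\eta\sum_j\Psi_j(\Pi^2\Pi_jf)_\eta\Big).
\end{equation}
This identity holds for all $f\in\Sch(\R^2;\C^2)$. Together with $\DD f=\mu f$ and \eqref{F-JT}, it proves \eqref{F-qm} for $\kappa=0$.

For general $\kappa$ use \eqref{F-square} with $b=-\kappa\eta^2A$. By \eqref{F-A} we have $|b|+|\dv b|+|b|^2\le C\kappa\eta\,\rho$. Hence
\[
\|\rho\,(H-H_\Gamma^{\epsilon,0})Tf\|\le C\kappa\eta\,\big(\|\rho^2\,YTf\|+\|\rho^2\,Tf\|\big)\le C_f\,\kappa\eta ,
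\]
where the last step uses \eqref{F-Leib} and $f\in\Sch$.
\end{proof}

\section{Approximate eigenfunctions and their overlap with the quasi-modes.}\label{S-test}

In this section we fix $L>0$ and a function $\chi\in C_0^\infty(\R^2;[0,1])$ equal to $1$ on the unit disk. We write $\chi^\eta(x):=\chi(\eta x)$.

\subsection{Localization at the magnetic length.}

\begin{proposition}\label{P-loc}
There is $K>0$ with the following property. Let $\eta$ be small enough, $\kappa\in[0,1]$, and $E\in\sigma(H)$ with $|E|\le L\eta$. Then, after a lattice translation of $B$, there is $u\in C_0^\infty(\R^2)$ such that
\begin{equation}\label{F-loc}
\|\chi^\eta u\|=1,\qquad\|\rho^{-1}u\|\le K,\qquad\|\rho^{-1}(H-E)u\|\le K\eta^2,\qquad\|H_\Gamma(\chi^\eta u)\|\le K\eta .
\end{equation}
\end{proposition}

\begin{proof}
Since $C_0^\infty$ is a core, it contains some $u\ne0$ with $\|(H-E)u\|\le\eta^2\|u\|$. Consider the density
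\[
\mathcal N:=|u|^2+|(P-a)u|^2+\eta^{-4}|(H-E)u|^2 .
\]
From $\|(P-a)u\|^2=\langle u,(H-V^\Gamma)u\rangle$ we get $\int\mathcal N\le C\|u\|^2$. Comparison with integrals shows that, for small $\eta$ and all $x$,
\[
\sum_{\gamma\in\Gamma}\rho(x-\gamma)^{-2}\le C\eta^{-2},\qquad\sum_{\gamma\in\Gamma}\chi^\eta(x-\gamma)^2\ge c\,\eta^{-2}.
\]
Consequently, for some constant $C_1$,
\[
\sum_{\gamma\in\Gamma}\int\rho(x-\gamma)^{-2}\mathcal N(x)\,dx\ \le\ C_1\sum_{\gamma\in\Gamma}\int\chi^\eta(x-\gamma)^2|u(x)|^2\,dx\ <\ \infty .
\]
The same inequality must hold between the two terms of index $\gamma$, for at least one $\gamma$. We move this $\gamma$ to the origin as in Paragraph \ref{SSS-gauge}, which merely translates $|u|$ and $\mathcal N$. The left-hand term is positive, so we may normalize $u$ to obtain
\[
\|\chi^\eta u\|=1,\qquad\int\rho^{-2}\mathcal N\le C_1 .
\]
This gives the first three claims.

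For the last one, the Leibniz rule and \eqref{F-square} give
\[
H_\Gamma(\chi^\eta u)=\chi^\eta\Big(Hu+2a\cdot(P-a)u+(|a|^2-i\dv a)u\Big)-2i\nabla\chi^\eta\cdot Pu-(\Delta\chi^\eta)u .
\]
On the support of $\chi^\eta$ the weight $\rho$ is bounded, and $a$ and $\dv a$ are $\mathcal O(\eta)$ by \eqref{F-A}. So are $\nabla\chi^\eta$, $\Delta\chi^\eta$ and $E$. Hence $|H_\Gamma(\chi^\eta u)|^2\le C\eta^2\rho^{-2}\mathcal N$ pointwise, and we integrate.
\end{proof}

\subsection{A finite family of test functions.}

\begin{proposition}\label{P-overlap}
Given $K>0$, there are $c_0>0$ and a finite set $\mathcal F$ of Landau functions with the following property. If $\eta$ is small enough and $u\in C_0^\infty(\R^2)$ satisfies \eqref{F-loc}, then $|\langle Tf,u\rangle|\ge c_0$ for some $f\in\mathcal F$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We find an overlap with a truncated Bloch wave. Put $v:=\chi^\eta u$ and $R:=2C_0K$, and assume $R\eta\le1$. By \eqref{F-coerc}, the quantity $C_0(R\eta)^{-1}\|\check H(\theta)\check v(\theta)\|$ bounds $\|Q\check v(\theta)\|$ for all $\theta\in\mathcal B$, and it bounds $\|\check v(\theta)\|$ when moreover $|\theta|>R\eta$. Thus \eqref{F-Bloch} gives
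\[
1=\|v\|^2\le\sum_{j=1,2}\int_{|\theta|\le R\eta}|\langle\phi_j,\check v(\theta)\rangle|^2\,d\theta+\frac{C_0^2}{R^2\eta^2}\|H_\Gamma v\|^2 ,
\]
and the last term is at most $1/4$. Let $e_1,e_2$ be the standard basis of $\C^2$ and put
\[
g_{\xi,j}(X):=\chi(X)\,e^{i\xi\cdot X}e_j .
\]
By \eqref{F-Bloch} again, $\langle\phi_j,\check v(\eta\xi)\rangle=(2\pi\eta)^{-1}\langle Jg_{\xi,j},u\rangle$. The substitution $\theta=\eta\xi$ therefore yields
\[
\sum_{j=1,2}\int_{|\xi|\le R}|\langle Jg_{\xi,j},u\rangle|^2\,d\xi\ \ge\ 3\pi^2 .
\]
So $|\langle Jg,u\rangle|\ge2/R$ for some $g$ in the set $\mathcal G:=\{g_{\xi,j}:\ |\xi|\le R,\ j=1,2\}$.

\textbf{Step 2:} We replace $g$ by a Landau function. By \eqref{F-JT} and \eqref{F-loc},
\[
|\langle Jh,u\rangle|\le K\|\Phi\|_\infty\|h\|_*,\qquad\forall h\in\Sch(\R^2;\C^2).
\]
The set $\mathcal G$ is compact for the norm $\|\cdot\|_*$. By Proposition \ref{P-dense} it is covered by finitely many balls of radius $(RK\|\Phi\|_\infty)^{-1}$ whose centres are finite sums of Landau functions. Let $\mathcal F$ be the set of all the summands, and let $N$ be the largest number of terms in one of these sums. Neither depends on $\eta$ or $u$.

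The centre $g'$ of a ball containing $g$ satisfies $|\langle Jg',u\rangle|\ge1/R$. Hence $|\langle Jf,u\rangle|\ge1/(NR)$ for some $f\in\mathcal F$. Finally $|\langle Tf-Jf,u\rangle|\le C_fK\eta$ by \eqref{F-JT}. As $\mathcal F$ is finite, the claim holds for small $\eta$ with $c_0=1/(2NR)$.
\end{proof}

\section{End of the proof of Theorem \ref{T-Main}.}\label{S-final}

The assertions about $\LL$ were proved in Proposition \ref{P-L}. Fix $L>0$ outside $\Lambda$, let $\eta$ be small and let $\kappa\in[0,1]$.

For each of the finitely many $\mu\in\Lambda\cap(-L,L)$, choose a Landau function $f$ of level $\mu$. The spectral theorem and Proposition \ref{P-qm} give
\begin{equation}\label{C-1}
\dist\big(\eta\mu,\sigma(H)\big)\le\frac{\|(H-\eta\mu)Tf\|}{\|Tf\|}\le C_L\,\eta(\eta+\kappa).
\end{equation}

Conversely, let $E\in\sigma(H)$ with $|E|<L\eta$. Take $u$ from Proposition \ref{P-loc} and then $f\in\mathcal F$ from Proposition \ref{P-overlap}, and let $\mu$ be the level of $f$. Since $H$ is symmetric,
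\[
(E-\eta\mu)\langle Tf,u\rangle=\big\langle\rho\,(H-\eta\mu)Tf,\ \rho^{-1}u\big\rangle-\big\langle\rho\,Tf,\ \rho^{-1}(H-E)u\big\rangle .
\]
The left side has modulus at least $c_0|E-\eta\mu|$. By \eqref{F-JT}, \eqref{F-qm} and \eqref{F-loc}, the right side has modulus at most $C_fK\eta(\eta+\kappa)$, with $C_f$ unaffected by the translation of $B$. Taking the maximum over the finite set $\mathcal F$ and enlarging $C_L$, we get
\begin{equation}\label{C-2}
\dist(E,\eta\Lambda)\le C_L\,\eta(\eta+\kappa).
\end{equation}

It remains to check that the points found lie in the window. Since $\Lambda$ is closed and symmetric, $d:=\dist(L,\Lambda)=\dist(-L,\Lambda)$ is positive. Choose $\epsilon_L$ and $\kappa_L$ so small that the above applies and $C_L(\sqrt{\epsilon_L}+\kappa_L)<d$. In \eqref{C-1} we have $|\mu|\le L-d$, so the point of $\sigma(H)$ nearest to $\eta\mu$ lies in $(-L\eta,L\eta)$. In \eqref{C-2} the nearest point $\eta\mu$ satisfies $|\mu|<L+d$, and hence $|\mu|<L$. Since $\eta(\eta+\kappa)=\epsilon+\kappa\sqrt\epsilon$, the theorem is proved.\qed

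\appendix

\section{Why the energy zero must be reached only at the crossing.}\label{A-nec}

This appendix justifies Remark \ref{R-hyp} and is not used in the proof of Theorem \ref{T-Main}. The conditions displayed in Hypothesis 1.3 of \cite{CHP} say that only $\lambda_-$ and $\lambda_+$ meet some interval around $0$, that these two bands can coincide only at $\theta_0$, and that they map a neighbourhood of $\theta_0$ onto the non-positive and non-negative parts of that interval. If neither band vanishes away from $\theta_0$, Hypothesis \ref{H-1} follows. In the remaining case the conclusion of the theorem fails.

\begin{proposition}
Assume the conditions just listed, and let $\lambda\in\{\lambda_-,\lambda_+\}$ vanish at some $\theta_1\notin\theta_0+\Gamma_*$. Then $\dist\big(\mu\sqrt\epsilon,\sigma(H_\Gamma^{\epsilon,0})\big)=o(\sqrt\epsilon)$ for every $\mu$ in a half-line. In particular, the conclusion of Theorem 1.5 of \cite{CHP} cannot hold for any operator $\LL$ with discrete spectrum.
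\end{proposition}

\begin{proof}
The function $\lambda$ is continuous and not identically zero on the connected set $\R^2\setminus(\theta_0+\Gamma_*)$. We may thus choose $\theta_1$ to be a limit of points where $\lambda\ne0$, say where $\lambda>0$; the other sign is treated in the same way. Near $\theta_1$ the eigenvalue $\lambda(\theta)$ is simple. So it is smooth there, and has a normalized eigenfunction $\phi_\theta$ that depends smoothly on $\theta$ in $C^\infty(\T)$. Differentiating the eigenvalue equation gives
\[
(\check H(\theta)-\lambda(\theta))\,\partial_{\theta_j}\phi_\theta=\partial_j\lambda(\theta)\,\phi_\theta-2(P+\theta)_j\,\phi_\theta ,
\]
which is a scalar form of \eqref{F-corr}.

Fix $\mu>0$. By the intermediate value theorem there are points $\theta=\theta(\eta)\to\theta_1$ with $\lambda(\theta)=\eta\mu$. Then \eqref{F-exact} holds for scalar $f\in\Sch(\R^2)$, with $P$, $V^\Gamma$, $\Phi$, $\Psi_j$, $M_j$ replaced by $P+\theta$, $V^\Gamma-\eta\mu$, $\phi_\theta$, $\partial_{\theta_j}\phi_\theta$, $\partial_j\lambda(\theta)$. The operator on its left side is now unitarily equivalent to $H_\Gamma^{\epsilon,0}-\eta\mu$. We still have $\|Tf\|\to\|f\|$, because $\phi_\theta\to\phi_{\theta_1}$ uniformly. With $\nu:=\nabla\lambda(\theta_1)$ and $\|f\|=1$ we obtain
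\[
\limsup_{\eta\to0}\ \eta^{-1}\dist\big(\eta\mu,\sigma(H_\Gamma^{\epsilon,0})\big)\le\|\phi_{\theta_1}\|_\infty\,\|\nu\cdot\Pi f\| .
\]
Conjugation by a quadratic phase turns $\nu\cdot\Pi$ into $-i\nu\cdot\nabla$, so the infimum of the right side over $f$ is zero.
\end{proof}

\end{document}
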